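\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spn}{span}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Tensor products of subspace lattices and the failure of reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tensor product of two reflexive subspace lattices need not
be reflexive. In particular, the Lattice Tensor Product Formula fails for a
pair of reflexive algebras acting on $\bb C^6$ and $\bb C^2$. A reflexive
lattice on a finite dimensional space has a reflexive tensor product with
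every reflexive lattice precisely when it is distributive. Reflexivity also
fails for the tensor product of a commutative subspace lattice with the
projection lattice of $\bb C^3$, and for the tensor product of two atomic
Boolean subspace lattices. In the opposite direction, we prove the formula
for every pair of von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Let $\cl A$ and $\cl B$ be reflexive operator algebras. If $L$ is an
invariant subspace of $\cl A$ and $M$ is one of $\cl B$, then $L\otimes M$ is
invariant under the weak* spatial tensor product $\cl A\otimes\cl B$. The
Lattice Tensor Product Formula (LTPF) asserts that all invariant subspaces of
$\cl A\otimes\cl B$ are obtained from these by taking spans, intersections
and strong limits. This lattice counterpart of Tomita's commutation theorem
was first studied by Hopenwasser \cite{hop}. It asks for equality in both of
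the inclusions
$$\Lat\cl A\otimes\Lat\cl B\ \subseteq\ \Lat\Alg(\Lat\cl A\otimes\Lat\cl B)
\ \subseteq\ \Lat(\cl A\otimes\cl B).$$
The second inclusion is a matter of algebras. It is an equality whenever the
Algebra Tensor Product Formula holds, and it becomes strict on passing to
infinite ampliations of Kraus' counterexample to that formula \cite{kraus}.
The first inclusion poses the question about lattices: \emph{is the tensor
product of two reflexive lattices reflexive?} The earlier results known to us
are all affirmative. The LTPF holds if one algebra is a completely
distributive CSL algebra \cite{harrison}, if both are CSL algebras (see the
introduction of \cite{pt}), and if both are von Neumann algebras and one is
injective \cite{st}. Papapanayides and Todorov \cite{pt} proved it when one
algebra is that of an atomic Boolean subspace lattice (ABSL) with the rank
one density property.

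In this paper, we answer the question in the negative and find the limits of
these results. The injectivity hypothesis of \cite{st} can be removed, the
rank one density hypothesis of \cite{pt} cannot, and the theorems on CSL
algebras and on von Neumann algebras have no common generalisation. The
difficulty in finding a counterexample is that the tensor product is built
by a transfinite alternation of lattice operations and strong limits. We
avoid following this process by exhibiting, in each case, a larger subspace
lattice that still omits an invariant subspace.

Section \ref{s_prel} contains notation and two lemmas. In Section
\ref{s_fd}, we prove that a reflexive algebra on a finite dimensional space
satisfies the LTPF with every reflexive algebra if and only if its lattice is
distributive (Theorem \ref{th_fd}). The formula thus fails even for the
scalars on $\bb C^2$, the other algebra acting on $\bb C^6$. In Section
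\ref{s_csl}, we use the incidence relation of the real projective plane to
construct a CSL whose tensor product with the projection lattice of $\bb C^3$
is not reflexive (Theorem \ref{th_csl}). In Section \ref{s_absl}, we show
that every non-distributive reflexive lattice on a finite dimensional space
has a non-reflexive tensor product with some ABSL, and that the tensor
product of two ABSLs can be non-reflexive (Theorems \ref{th_absl1} and
\ref{th_absl2}). In Section \ref{s_vn}, we prove the LTPF for arbitrary von
Neumann algebras (Theorem \ref{th_vn}). Together, these results decide the
formula for each of the six pairs that can be formed from the classes of von
Neumann algebras, CSL algebras and ABSL algebras (Corollary \ref{c_six}).

\section{Preliminaries}\label{s_prel}

Hilbert spaces are complex, and inner products are linear in the first
variable. We identify a projection with its range and write $\cl P_H$ for the
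lattice of all projections on $H$. A \emph{subspace lattice} is a strongly
closed sublattice of $\cl P_H$ containing $0$ and $I$; it is closed under
arbitrary joins and meets. As usual, $\Lat\cl A$ is the lattice of invariant
subspaces of $\cl A$, and $\Alg\cl L$ is the algebra of operators leaving all
members of $\cl L$ invariant. We call $\cl L$ \emph{reflexive} if
$\cl L=\Lat\Alg\cl L$, and $\cl A$ \emph{reflexive} if $\cl A=\Alg\Lat\cl A$.
Every lattice of the form $\Lat\cl A$ is reflexive.

A \emph{CSL} is a subspace lattice of commuting projections. An \emph{ABSL}
is a complemented distributive subspace lattice in which each element is a
join of atoms. Both kinds of lattice are reflexive \cite{arv}, \cite{halmos}.
We call their algebras CSL algebras and ABSL algebras.

If $\cl L$ and $\cl M$ are subspace lattices on $H$ and $K$, then
$\cl L\otimes\cl M$ is the smallest subspace lattice on $H\otimes K$
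containing $L\otimes M$ for all $L\in\cl L$ and $M\in\cl M$. The LTPF for
$\cl A$ and $\cl B$ is the identity
$$\Lat(\cl A\otimes\cl B)=\Lat\cl A\otimes\Lat\cl B.$$
It fails whenever the right hand side is not reflexive. We note that
\begin{equation}\label{eq_atpf}
\Alg(\cl L\otimes\cl M)=\Alg\cl L\otimes\Alg\cl M
\quad\text{if }\dim K<\infty .
\end{equation}
Indeed, write an operator from the left hand side as $\sum_i T_i\otimes b_i$,
where $(b_i)$ is a basis of $\cl B(K)$ extending a basis of $\Alg\cl M$.
Invariance of the subspaces $L\otimes K$ gives $T_i\in\Alg\cl L$, and
invariance of the subspaces $H\otimes M$ gives $T_i=0$ for
$b_i\notin\Alg\cl M$.

The next notion is closely related to the bilattices of \cite{shtu}. The name
comes from additive combinatorics, where it is known that a transverse set
need not be the zero set of a family of bilinear forms \cite{bgm}.

\begin{definition}
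A subset $R$ of $H\times H$ is called \emph{transverse} if it is norm closed
and all its sections $\{\zeta:(\xi,\zeta)\in R\}$ and
$\{\xi:(\xi,\zeta)\in R\}$ are linear subspaces of $H$.
\end{definition}

\begin{lemma}\label{l_trans}
Let $\cl L$ be a subspace lattice on $H$, and let $R$ be a transverse subset
of $(H\otimes K)\times(H\otimes K)$. Suppose that
$(x\otimes k,y\otimes l)\in R$ whenever $k\perp l$, and whenever $x\in L$ and
$y\perp L$ for some $L\in\cl L$. Then $Q\times Q^\perp\subseteq R$ for every
$Q\in\cl L\otimes\cl P_K$.
\end{lemma}
\begin{proof}
Let $\cl F$ be the set of projections $Q$ with $Q\times Q^\perp\subseteq R$.
It contains $0$ and $I$. If $Q_1,Q_2\in\cl F$ and $\zeta\perp Q_1\vee Q_2$,
then the closed subspace $\{\xi:(\xi,\zeta)\in R\}$ contains $Q_1$ and $Q_2$.
Hence $Q_1\vee Q_2\in\cl F$, and in the same way $Q_1\wedge Q_2\in\cl F$. If
$Q_\alpha\in\cl F$ and $Q_\alpha\to Q$ strongly, then
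$(Q_\alpha\xi,Q_\alpha^\perp\zeta)\to(\xi,\zeta)$ for $\xi\in Q$ and
$\zeta\perp Q$, so $Q\in\cl F$. Thus $\cl F$ is a subspace lattice. By the
hypothesis and transversality, it contains $L\otimes K$ and $H\otimes M$, and
hence their meet, for all $L\in\cl L$ and $M\in\cl P_K$.
\end{proof}

\begin{lemma}\label{l_diamond}
Let $\cl B$ be a unital algebra on a finite dimensional space $K$. If
$\Lat\cl B$ is not distributive, then there are linear maps
$U_1,U_2:\bb C^2\to K$ and a functional $\varphi$ on $\cl B$ with
$\varphi(I)=1$ such that $U_2^*bU_1=\varphi(b)I$ for all $b\in\cl B$.
\end{lemma}
\begin{proof}
The lattice is modular and not distributive, so it contains a diamond: three
elements whose pairwise meets equal $M_0$ and whose pairwise joins equal
$M_1\neq M_0$. Modulo $M_0$, the third of these is the graph of a module
isomorphism between the first two. Thus $M_1/M_0\cong W\oplus W$ for a
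non-zero $\cl B$-module $W$. Choose $w\in W$ and a functional $f$ on $W$ with
$f(w)=1$. Let $U_1$ send the standard basis to lifts of $(w,0)$ and $(0,w)$.
Let $U_2^*$ be a linear extension to $K$ of the composition of
$M_1\to W\oplus W$ with $f\oplus f$. Then $U_2^*bU_1=f(bw)I$.
\end{proof}

\section{Tensoring with lattices on finite dimensional spaces}\label{s_fd}

Fix $n\geq2$ and let $e_0,\dots,e_n$ be the standard basis of $\bb C^{n+1}$.
Let $\Omega$ be the set of $2n$-th roots of unity. For $\omega\in\Omega$, set
$$z_\omega=(1,\omega,\dots,\omega^n),\qquad
G_\omega=(\omega^{i+j})_{i,j=0}^n .$$
Any $n+1$ of the vectors $z_\omega$ are linearly independent. The $2n$
matrices $G_\omega$ are linearly independent as well, and so they form a
basis of the space
$$\cl H_n=\{(m_{i+j})_{i,j=0}^n : m_0=m_{2n}\}$$
of Hankel matrices with equal corners. Let $\cl S_n$ be the space of matrices
$X$ with $\sum_{i,j}X_{ij}G_{ij}=0$ for all $G\in\cl H_n$, and define an
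algebra on $H=\bb C^{n+1}\oplus\bb C^{n+1}$ by
$$\cl A_n=\left\{\begin{pmatrix}\lambda I&X\\0&\mu I\end{pmatrix}:
\lambda,\mu\in\bb C,\ X\in\cl S_n\right\}.$$

\begin{lemma}\label{l_hankel}
The algebra $\cl A_n$ is reflexive, and every rank one matrix in $\cl H_n$ is
a multiple of some $G_\omega$.
\end{lemma}
\begin{proof}
All subspaces of the first summand of $H$, and all subspaces containing it,
are invariant. Hence an operator in $\Alg\Lat\cl A_n$ is upper triangular
with scalar diagonal entries. The subspaces
$z_{\bar\omega}^\perp\oplus\bb Cz_\omega$ are invariant too, and they force
its corner to lie in $\cl S_n$.

A rank one matrix in $\cl H_n$ is symmetric, so it has the form $(y_iy_j)$.
Here $y_iy_j$ depends only on $i+j$, and $y_0^2=y_n^2$. If $y_0=0$ then
$y_n=0$, and the relations $y_j^2=y_{j-1}y_{j+1}$ give $y=0$. So $y_0\neq0$,
and $y_0y_{j+1}=y_1y_j$ gives $y_j=y_0\omega^j$ for some $\omega$. Finally,
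$y_0^2=y_n^2$ gives $\omega^{2n}=1$.
\end{proof}

Let $Z$ be the set of linear combinations of at most $n$ of the matrices
$G_\omega$. It is a finite union of subspaces, and hence closed. Let $K$ be a
Hilbert space and $\xi,\zeta\in H\otimes K$. Denote by
$\xi_0,\dots,\xi_n\in K$ the coordinates of $\xi$ in the \emph{second}
summand of $H$, and by $\zeta_0,\dots,\zeta_n\in K$ those of $\zeta$ in the
\emph{first}. Set
$$G(\xi,\zeta)=\big((\xi_j,\zeta_i)\big)_{i,j=0}^n .$$

\begin{lemma}\label{l_Z}
Suppose that $\dim K\leq n$ and $Q\in\Lat\cl A_n\otimes\cl P_K$. Then
$G(\xi,\zeta)\in Z$ whenever $\xi\in Q$ and $\zeta\perp Q$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{l_trans} to the closed set
$R=\{(\xi,\zeta):G(\xi,\zeta)\in Z\}$. Fix $\xi$. For every $\zeta$, the rows
of $G(\xi,\zeta)$ lie in the space
$$Y=\{((\xi_j,k))_{j=0}^n:k\in K\},$$
whose dimension is at most $n$. The set $F=\{\omega:z_\omega\in Y\}$ therefore
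has at most $n$ elements. A combination of at most $n$ of the $G_\omega$,
with non-zero coefficients, has as its row space the span of the
corresponding vectors $z_\omega$. It follows that
$$G(\xi,\zeta)\in Z\ \Longleftrightarrow\
G(\xi,\zeta)\in\spn\{G_\omega:\omega\in F\}.$$
The vectors $\zeta$ satisfying the last condition form a subspace. The same
argument with columns applies when $\zeta$ is fixed, so $R$ is transverse.

The matrix $G(x\otimes k,y\otimes l)$ has rank at most one, and it vanishes
if $k\perp l$. If $x\in L$ and $y\perp L$ for some $L\in\Lat\cl A_n$, then it
annihilates $\cl S_n$ and so lies in $\cl H_n$. By Lemma \ref{l_hankel}, it
lies in $Z$.
\end{proof}

We can now prove the main result of this section. The implication
(i)$\Rightarrow$(ii) is, up to similarity, a special case of Harrison's
theorem \cite{harrison}.

\begin{theorem}\label{th_fd}
Let $\cl B$ be a reflexive algebra on a Hilbert space $K$ of finite dimension
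$n\geq2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Lat\cl B$ is distributive;
\item[(ii)] the LTPF holds for $\cl A$ and $\cl B$, for every reflexive
algebra $\cl A$;
\item[(iii)] $\cl L\otimes\Lat\cl B$ is reflexive for every reflexive lattice
$\cl L$;
\item[(iv)] $\Lat\cl A_n\otimes\Lat\cl B$ is reflexive.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) A distributive lattice of subspaces of $K$ is finite,
and there is a basis $(k_i)$ of $K$ such that each of its members is spanned
by basis vectors \cite[Chapter 1, Proposition 7.1]{pp}. Since $\cl B$ is
reflexive, it contains the coordinate idempotents of this basis. Thus every
$Q\in\Lat(\cl A\otimes\cl B)$ has the form $\sum_iQ_i\otimes k_i$ with
$Q_i\in\Lat\cl A$. By invariance, $Q=\vee_i\,Q_i\otimes\cl Bk_i$, which lies
in $\Lat\cl A\otimes\Lat\cl B$.

(ii)$\Rightarrow$(iii) follows by taking $\cl A=\Alg\cl L$, and
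(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i) Suppose that $\Lat\cl B$ is not distributive. Let
$U_1,U_2,\varphi$ be as in Lemma \ref{l_diamond}, and let $k_0,k_1$ be the
standard basis of $\bb C^2$. Set
$$\xi=0\oplus(e_0\otimes U_1k_0+e_n\otimes U_1k_1),\qquad
\zeta=(e_0\otimes U_2k_0+e_n\otimes U_2k_1)\oplus0 .$$
The matrix $G(\xi,\zeta)$ has the entry $1$ at $(0,0)$ and at $(n,n)$, and
zeros elsewhere. Hence
$$G(\xi,\zeta)=\frac1{2n}\sum_{\omega\in\Omega}G_\omega\in\cl H_n\setminus Z .$$
If $a\in\cl A_n$ has corner $X$ and $b\in\cl B$, then
$$((a\otimes b)\xi,\zeta)=\varphi(b)(X_{00}+X_{nn})=0 .$$
So $Q=(\cl A_n\otimes\cl B)\xi$ contains $\xi$ and is orthogonal to $\zeta$.
By (\ref{eq_atpf}), $Q$ belongs to $\Lat\Alg(\Lat\cl A_n\otimes\Lat\cl B)$.
By Lemma \ref{l_Z}, it does not belong to $\Lat\cl A_n\otimes\Lat\cl B$.
\end{proof}

\begin{corollary}\label{c_fd}
The lattices $\Lat\cl A_2$ on $\bb C^6$ and $\cl P_{\bb C^2}$ are reflexive,
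but their tensor product is not. The LTPF fails for $\cl A_2$ and the algebra
of scalars on $\bb C^2$.
\end{corollary}

\section{Tensoring with commutative subspace lattices}\label{s_csl}

Let $X$ be the set of points and $Y$ the set of lines of the real projective
plane. These are the subspaces of $\bb R^3$ of dimension one and two, and we
identify them with their complexifications in $\bb C^3$. A \emph{flag} is a
pair $(x,y)\in X\times Y$ with $x\subseteq y$.

We write $(u,v)$ for the point spanned by $(u,v,1)$, and $(a,b)$ for the line
$v=au+b$. These coordinates cover almost all points and lines, and we use
them to put Lebesgue measure on $X$ and $Y$. Flags carry Lebesgue measure in
the coordinates $(u,a,b)$ or, equivalently, $(u,v,a)$. The group
$GL_3(\bb R)$ preserves all three classes of null sets. By Fubini's theorem,
a Borel set of flags is null if and only if it is null along almost every
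line, and if and only if it is null at almost every point.

On $H=L^2(X)\oplus L^2(Y)$, consider the CSL
$$\cl C=\{\chi_\alpha\oplus\chi_\beta:
\chi_\alpha(x)\leq\chi_\beta(y)\text{ for almost every flag }(x,y)\}.$$
Let $\cl I$ be the set of pairs $(p,l)$ of Borel maps
$p:X\to\cl P_{\bb C^3}$ and $l:Y\to\cl P_{\bb C^3}$ such that $p(x)\leq l(y)$
for almost every flag. We view these pairs as decomposable projections on
$H\otimes\bb C^3$. Their lattice operations are pointwise. Their strong
topology is the metrisable topology of convergence in measure, for
probability measures equivalent to the given ones. Thus $\cl I$ is a subspace
lattice containing $\cl C\otimes\cl P_{\bb C^3}$. Let $Q_0\in\cl I$ be the
pair given by $p(x)=x$ and $l(y)=y$.

The first lemma is a synthesis estimate in the spirit of Herz' theorem on the
circle \cite{herz}.

\begin{lemma}\label{l_syn}
The projection $Q_0$ belongs to $\Lat\Alg(\cl C\otimes\cl P_{\bb C^3})$.
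\end{lemma}
\begin{proof}
By (\ref{eq_atpf}), it suffices to consider operators $T\otimes I$ with
$T\in\Alg\cl C$. All projections $0\oplus\chi_\beta$ and $\chi_\alpha\oplus1$
lie in $\cl C$. So $T$ is the sum of a multiplication operator and a corner
$T_0:L^2(X)\to L^2(Y)$. Moreover, $\chi_\beta T_0\chi_\alpha=0$ whenever
$\alpha\times\beta$ contains no flag. It is enough to show that
$$\big((T_0\otimes I)(f\cdot(u,v,1)),\ g\cdot(a,-1,b)\big)=0$$
for smooth compactly supported functions $f(u,v)$ and $g(a,b)$. The left hand
side is the trace pairing $\langle T_0,k\rangle$ of $T_0$ with the kernel
$$k=f\bar g\,\Phi,\qquad\Phi=au+b-v .$$

Let $\rho$ be a smooth compactly supported function on $\bb R$ that equals
$1$ near $0$, and set $k_\epsilon=k\,\rho(\Phi/\epsilon)$. By a partition of
unity, $k-k_\epsilon$ is a finite sum of smooth kernels supported in
rectangles that contain no flag. Hence
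$\langle T_0,k\rangle=\langle T_0,k_\epsilon\rangle$. The support of
$k_\epsilon$ has measure $O(\epsilon)$. On it, $k_\epsilon=O(\epsilon)$ and
$\Delta k_\epsilon=O(\epsilon^{-1})$, where $\Delta$ is the Laplacian in
$(u,v)$.

Expand $k_\epsilon$ in a Fourier series in $(u,v)$ on a fixed large square,
with coefficients $k_{\epsilon,m}\in L^2(Y)$, $m\in\bb Z^2$. Splitting the
sum at $|m|=1/\epsilon$ and using the Cauchy--Schwarz inequality, we bound
the trace norm of $k_\epsilon$ by
$$\sum_m\|k_{\epsilon,m}\|_2\leq
C\big(\epsilon^{-1}\|k_\epsilon\|_2+\epsilon\|\Delta k_\epsilon\|_2\big)
=O(\epsilon^{1/2}).$$
Thus $\langle T_0,k\rangle=0$.
\end{proof}

Call $(p,l)\in\cl I$ \emph{locally projective} if, for some
$g\in GL_3(\bb C)$, the set of flags $(x,y)$ with $p(x)=gx$ and $l(y)=gy$ is
not null. This property is preserved by the maps $(p,l)\mapsto(gp,gl)$, where
$g\in GL_3(\bb C)$, and by the maps
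$$Q=(p,l)\ \mapsto\ Q^\gamma=(\gamma^{-1}\circ p\circ\gamma,\
\gamma^{-1}\circ l\circ\gamma),\qquad\gamma\in GL_3(\bb R).$$
All these maps are homeomorphisms of $\cl I$, and $Q_0^\gamma=Q_0$.

\begin{lemma}\label{l_piece}
Let $(p,l)\in\cl I$ and $g\in GL_3(\bb C)$. Suppose that one of the following
holds on a non-null set of flags $(x,y)$:
\begin{itemize}
\item[(i)] $p(x)=gx$ and $l(y)\neq\bb C^3$;
\item[(ii)] $l(y)=gy$ and $p(x)\neq0$.
\end{itemize}
Then $(p,l)$ is locally projective. Consequently, the elements of $\cl I$
that are not locally projective form a lattice.
\end{lemma}
\begin{proof}
In case (i), there is a non-null set of lines $y$ for which
$l(y)\neq\bb C^3$ and $p(x)=gx\leq l(y)$ for a non-null set of points $x$ on
$y$. Two such points span $y$, so $l(y)=gy$ for these lines. Case (ii) is
dual.

If $p_1(x)\vee p_2(x)=gx$ and $l_1(y)\vee l_2(y)=gy$, then one of the
$p_i(x)$ equals $gx$, while neither $l_i(y)$ is $\bb C^3$. By (i), if a join
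of two elements is locally projective then so is one of them. For meets we
use (ii).
\end{proof}

The next lemma shows that $Q_0$ is rigid. The majority argument in its proof
is the one used in linearity testing \cite{blr}.

\begin{lemma}\label{l_rigid}
If $Q_n\in\cl I$ and $Q_n\to Q_0$ strongly, then some $Q_n$ is locally
projective.
\end{lemma}
\begin{proof}
Write $Q_n=(p_n,l_n)$. Call a flag $(x,y)$ \emph{good} if $p_n(x)\to x$,
$l_n(y)\to y$, and $p_n(x)\leq l_n(y)$ for all $n$. After passing to a
subsequence, almost every flag is good. For a good flag, $\dim p_n(x)=1$ and
$\dim l_n(y)=2$ for all large $n$.

By Fubini's theorem, there are a line $y_\infty$ and distinct points
$x_1,x_2,x_3$ on it with the following properties. Each flag
$(x_i,y_\infty)$ is good. For almost every line $y$ through $x_i$, the flag
$(x_i,y)$ is good, and so is $(x,y)$ for almost every $x$ on $y$. Replacing
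$Q_n$ by $Q_n^\gamma$, we may assume that $y_\infty$ is the line at infinity
and that the lines through $x_1$, $x_2$, $x_3$ are
$$\{u=s\},\qquad\{v=s\},\qquad\{u+v=s\},\qquad s\in\bb R,$$
respectively. For large $n$, the subspaces $p_n(x_i)$ lie in the two
dimensional space $l_n(y_\infty)$, and they converge to the $x_i$. So there
are $g_n\to I$ in $GL_3(\bb C)$ with $g_np_n(x_i)=x_i$ for $i=1,2,3$.
Replacing $Q_n$ by $g_nQ_n$, we may assume that $p_n(x_i)=x_i$.

For almost every $s$ and all large $n$, the space $l_n(\{u=s\})$ is then a
complex line through $x_1$ other than $y_\infty$. It has the form
$\{u=f_{1,n}(s)\}$, where $f_{1,n}(s)\in\bb C$ and $f_{1,n}(s)\to s$. The
other two families of lines give functions $f_{2,n}$ and $f_{3,n}$ in the
same way. We set these measurable functions equal to zero where they are
undefined. Let $\eta=1/100$. For almost every point $x=(s,t)$, the following
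hold for all large $n$:
\begin{itemize}
\item[(a)] $p_n(x)=(f_{1,n}(s),f_{2,n}(t))$ and
$f_{1,n}(s)+f_{2,n}(t)=f_{3,n}(s+t)$;
\item[(b)] $|f_{1,n}(s)-s|<\eta$;
\item[(c)] $l_n(y)\neq\bb C^3$ for a non-null set of lines $y$ through $x$.
\end{itemize}
Fix $n$ such that (a), (b) and (c) hold on $[0,3]^2$ outside a set of measure
less than $\eta$, and write $f_i=f_{i,n}$.

Let $\tau\in[0,1]$. Applying (a) at $(s+\tau,t)$ and at $(s,t+\tau)$, we get
$$f_1(s+\tau)-f_1(s)=f_2(t+\tau)-f_2(t)$$
for $(s,t)\in[0,2]^2$ outside a set of measure less than $2\eta$. By Fubini's
theorem, each side is constant on $[0,2]$ outside a set of measure less than
$\eta$. The two constants agree; call their value $D(\tau)$.

If $\tau+\tau'\leq1$, then the identity
$$f_1(s+\tau+\tau')-f_1(s)=
\big(f_1(s+\tau'+\tau)-f_1(s+\tau')\big)+\big(f_1(s+\tau')-f_1(s)\big),$$
taken at a point $s\in[0,1]$ outside three exceptional sets, gives
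$D(\tau+\tau')=D(\tau)+D(\tau')$. By (b), $|D(\tau)-\tau|<2\eta$. A bounded
additive function on $[0,1]$ is linear, so $D(\tau)=c\tau$ with $c\neq0$.

By Fubini's theorem again, there are $s_0,t_0\in[0,1]$ such that each of the
identities
$$f_1(s_0+\tau)=f_1(s_0)+c\tau,\qquad f_2(t_0+\tau)=f_2(t_0)+c\tau$$
holds for $\tau\in[0,1]$ outside a set of measure at most $\eta$. Hence there
is a set of points of measure at least $1-3\eta$ on which (c) holds and $p_n$
agrees with an invertible complex affine map. By Lemma \ref{l_piece} (i),
$Q_n$ is locally projective.
\end{proof}

\begin{lemma}\label{l_zoom}
Let $Q=(p,l)\in\cl I$, and suppose that $p(x)=x$ and $l(y)=y$ on a non-null
set of flags. Then there are $\gamma_m\in GL_3(\bb R)$ such that
$Q^{\gamma_m}\to Q_0$ strongly.
\end{lemma}
\begin{proof}
Let $\alpha=\{x:p(x)=x\}$ and $\beta=\{y:l(y)=y\}$. Fix a non-null set $\Psi$
of flags in $\alpha\times\beta$ whose coordinates are bounded. For
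$\psi=((u_0,v_0),(a_0,b_0))\in\Psi$ and $\delta>0$, consider the affine map
$$\gamma_{\psi,\delta}(u,v)=(u_0+\delta u,\ v_0+\delta a_0u+\delta^2v).$$
It sends the line $(a,b)$ to the line
$(a_0+\delta a,\ b_0-\delta u_0a+\delta^2b)$.

Fix a point $x=(u,v)$ and parametrise $\Psi$ by $(u_0,v_0,a_0)$. For each
$a_0$, the point $\gamma_{\psi,\delta}x$ is the translate of $(u_0,v_0)$ by a
vector that is independent of $(u_0,v_0)$ and tends to zero with $\delta$.
Since translation is continuous in $L^1_{\rm loc}$,
$$\int_\Psi\big(1-\chi_\alpha(\gamma_{\psi,\delta}x)\big)\,d\psi\to0
\quad\text{as }\delta\to0 .$$
Parametrising $\Psi$ by $(a_0,b_0,u_0)$, we get the same conclusion for
$\beta$ and a fixed line $y$. Now integrate over $x$ and $y$ against
probability measures equivalent to Lebesgue measure. We obtain maps
$\gamma_m=\gamma_{\psi_m,\delta_m}$ for which the probabilities of both
$\gamma_m^{-1}\alpha$ and $\gamma_m^{-1}\beta$ tend to one. On these two
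sets, $Q^{\gamma_m}$ agrees with $Q_0$.
\end{proof}

\begin{theorem}\label{th_csl}
The lattice $\cl C\otimes\cl P_{\bb C^3}$ is not reflexive. In particular,
the LTPF fails for the CSL algebra $\Alg\cl C$ and the algebra of scalars on
$\bb C^3$.
\end{theorem}
\begin{proof}
Let $\cl G$ be the set of elements of $\cl I$ that are not locally
projective. By Lemma \ref{l_piece}, it is a lattice. It contains $L\otimes M$
for all $L\in\cl C$ and $M\in\cl P_{\bb C^3}$, since for such an element the
map $p$ takes at most two values.

Suppose that $Q_n\in\cl G$ converge strongly to a locally projective $Q$.
After applying an element of $GL_3(\bb C)$, we may assume that $Q$ is as in
Lemma \ref{l_zoom}. Then $Q^{\gamma_m}\to Q_0$, while
$Q_n^{\gamma_m}\to Q^{\gamma_m}$ for each $m$. A diagonal sequence
$Q_{n(m)}^{\gamma_m}$ lies in $\cl G$ and converges to $Q_0$, contradicting
Lemma \ref{l_rigid}.

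So $\cl G$ is a subspace lattice, and it contains
$\cl C\otimes\cl P_{\bb C^3}$. Since $Q_0\notin\cl G$, the theorem follows
from Lemma \ref{l_syn}.
\end{proof}

\section{Tensoring with atomic Boolean subspace lattices}\label{s_absl}

The lattices in this section are built on the Larson--Wogen basis \cite{lw}
(see also \cite{all} and \cite{klp}). Bases of this kind have been studied in
terms of flows on bipartite graphs by Pyshkin \cite{py}. We attach finite
graphs to the Larson--Wogen path in order to control the operators that act
between two copies of it.

Start with the path whose vertices are $0,1,2,\dots$. For each $m$, take a
copy $\Gamma_m$ of a fixed finite graph, possibly empty, and join some of its
vertices to $2m$. Call the resulting graph $\Gamma$. Each vertex is declared
even or odd, the integers having their usual parity, and every edge is
required to join an even vertex to an odd one. The vertices $2m$, $2m+1$ and
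those of $\Gamma_m$ have \emph{level} $m$.

A \emph{system} $(H,N)$ on $\Gamma$ consists of non-zero finite dimensional
Hilbert spaces $H_v$, one for each vertex, and linear maps
$N_{wu}:H_u\to H_w$, one for each edge with $u$ even and $w$ odd. We require
that $\|N_{wu}\|=O(4^m)$, where $m$ is the level of $u$, and we set
$H=\oplus_vH_v$. The matrix $N=(N_{wu})$ and its adjoint act on arbitrary
families $(\xi_v)$, and $N^2=0$. Put
$$E_v=(I+N)H_v,\qquad c(\xi)=(I-N)\xi,\qquad d(\zeta)=(I+N^*)\zeta .$$
Thus, for $u$ even and $w$ odd,
\begin{equation}\label{eq_cd}
\begin{aligned}
c_u(\xi)&=\xi_u, & d_u(\zeta)&=\zeta_u+\textstyle\sum_{w'}N_{w'u}^*\zeta_{w'},\\
c_w(\xi)&=\xi_w-\textstyle\sum_{u'}N_{wu'}\xi_{u'},\qquad & d_w(\zeta)&=\zeta_w .
\end{aligned}
\end{equation}
We use the same notation for vectors in $H\otimes K$.

For a set $S$ of vertices, let $E_S=\vee_{v\in S}E_v$. Then $\zeta\perp E_S$
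precisely when $d_v(\zeta)=0$ for all $v\in S$. Call the system \emph{strong}
if $(\xi,\zeta)=0$ whenever, at each vertex $v$, either $c_v(\xi)=0$ or
$d_v(\zeta)=0$. In this case
\begin{equation}\label{eq_strong}
E_S=\{\xi:c_v(\xi)=0\text{ for all }v\notin S\}.
\end{equation}
The subspaces $E_S$ then form a complete atomic Boolean lattice with atoms
$E_v$. Such a lattice is reflexive \cite{halmos}, hence strongly closed, and
so it is an ABSL. The direct sum of two strong systems $(H,N)$ and $(H',N')$
on $\Gamma$ is strong, and its ABSL consists of the subspaces
$E_S\oplus E_S'$.

We say that a system has \emph{path weights} $(a_j)$ if $H_j=\bb C$ and the
map on the edge $\{j,j+1\}$ is $a_j$, for all $j\geq0$. We shall use the
weights
$$a_{2m}=4^m,\quad a_{2m+1}=4^m/2,\qquad\quad b_{2m}=4^m,\quad b_{2m+1}=4^{m+1}.$$

\begin{lemma}\label{l_strong}
Every system with path weights $(a_j)$ is strong. So is the system on the
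path alone with weights $(b_j)$.
\end{lemma}
\begin{proof}
Suppose that $c_v(\xi)=0$ or $d_v(\zeta)=0$ at each vertex, but
$(\xi,\zeta)\neq0$. Sum the numbers $(c_v(\xi),d_v(\zeta))=0$ over the finite
part of $\Gamma$ cut off by the edge $\{2m,2m+1\}$. By (\ref{eq_cd}), the
contributions of all other edges cancel. Letting $m\to\infty$, we get
\begin{equation}\label{eq_green}
4^m\xi_{2m}\overline{\zeta_{2m+1}}\to-(\xi,\zeta)\neq0 .
\end{equation}
So $\xi_{2m}\neq0$ and $\zeta_{2m+1}\neq0$ for large $m$. Therefore
$d_{2m}(\zeta)=0$ and $c_{2m+1}(\xi)=0$ for large $m$.

For the weights $(a_j)$, the second equation gives
$|\xi_{2m}|\leq|\xi_{2m+2}|+4^{-m}\|\xi\|$. Since $\xi_{2m}\to0$, we obtain
$\xi_{2m}=O(4^{-m})$. For the weights $(b_j)$, the first equation gives
$|\zeta_{2m-1}|\leq|\zeta_{2m+1}|+4^{-m}\|\zeta\|$, and so
$\zeta_{2m+1}=O(4^{-m})$. Either conclusion contradicts (\ref{eq_green}).
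\end{proof}

\begin{lemma}\label{l_inter}
Let $(H,N)$ and $(H',N')$ be systems on $\Gamma$ and $K$ be a Hilbert space.
Let $T:H\otimes K\to H'\otimes K$ be a bounded operator mapping
$E_v\otimes K$ into $E_v'\otimes K$ for each $v$. Define
$t_v:H_v\otimes K\to H_v'\otimes K$ by $T(I+N)x=(I+N')t_vx$. Then
\begin{itemize}
\item[(i)] $c_v'(T\xi)=t_vc_v(\xi)$ for all $\xi$ and $v$;
\item[(ii)] $\|N'_{wu}t_u-t_wN_{wu}\|\leq\|T\|$ for every edge;
\item[(iii)] if $\|t_v\|=O(4^{-m})$ for $v$ of level $m$, then
$$(T\xi,\zeta)=\sum_v(t_vc_v(\xi),d_v'(\zeta))
\quad\text{for all }\xi\text{ and }\zeta .$$
\end{itemize}
\end{lemma}
\begin{proof}
If $\xi$ is finitely supported, then $\xi=\sum_v(I+N)c_v(\xi)$, and so
$$T\xi=\sum_v(I+N')t_vc_v(\xi).$$
This gives (i), by continuity. It also shows that $N'_{wu}t_u-t_wN_{wu}$ is a
matrix entry of $T$, proving (ii), and it gives the formula in (iii) for
finitely supported $\xi$. By (\ref{eq_cd}), at each vertex either
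$c_v(\xi)=\xi_v$ or $d_v'(\zeta)=\zeta_v$. The other vector has norm at most
$O(4^m)$ times the sum of the norms of the coordinates at $v$ and its
neighbours. Since $\Gamma$ has bounded degree, the series in (iii) defines a
bounded form, and the formula follows for all $\xi$.
\end{proof}

\begin{theorem}\label{th_absl1}
Let $\cl B$ be a reflexive algebra on a finite dimensional space $K$ such
that $\Lat\cl B$ is not distributive. There is an ABSL $\cl M$ on a separable
Hilbert space such that $\cl M\otimes\Lat\cl B$ is not reflexive.
\end{theorem}
\begin{proof}
Let $n=\dim K$. The graph $\Gamma_m$ has one even vertex $h$, joined to odd
vertices $p_0,\dots,p_{n+1}$, and $p_0$ is also joined to $2m$. We define two
systems, both with path weights $(a_j)$. In $(H',N')$, all spaces are $\bb C$
and all edges off the path at level $m$ have weight $4^m$. In $(H,N)$, let
$H_h=H_{p_0}=\bb C^{n+1}$, with standard basis $e_1,\dots,e_{n+1}$ and
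$\mathbf 1=\sum_je_j$. For $j\geq1$, let $H_{p_j}=e_j^\perp$, and let $\pi_j$
be the orthogonal projection onto it. Set
$$N_{p_0h}=4^mI,\qquad N_{p_jh}=4^m\pi_j\ \ (j\geq1),\qquad
N_{p_0,2m}=4^m\mathbf 1 .$$
Let $\cl M$ be the ABSL of the direct sum of the two systems.

\smallskip\noindent\emph{The algebra.}
Let $T:H\to H'$ be the corner of an operator in $\Alg\cl M$, so that Lemma
\ref{l_inter} applies. At level $m$, part (ii) gives
$t_h-t_{p_j}\pi_j=O(4^{-m})$ for $j\geq1$. Applying this to $e_j$, we see
that $t_h=O(4^{-m})$. Using (ii) on the remaining edges, we obtain the same
bound for all $t_{p_j}$, then for $t_{2m}$, and then for $t_{2m+1}$. So the
formula in (iii) holds for $T$, and likewise for $T\otimes I$.

\smallskip\noindent\emph{A transverse set.}
For $x\in H_v\otimes K$ and $k\in K$, let $[x,k]\in H_v$ denote their inner
product in the variable $K$. Consider the pairs $\xi\in H\otimes K$,
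$\zeta\in H'\otimes K$ satisfying
\begin{equation}\label{eq_zero}
[c_v(\xi),d_v'(\zeta)]=0\quad\text{for all }v .
\end{equation}
Set $W_m=4^m(\xi_{2m},\zeta_{2m+1})$, and let $\epsilon_m$ be the sum of
$\|\xi_v\|\|\zeta_v\|$ over the vertices of level $m$. We claim that
(\ref{eq_zero}) implies
\begin{equation}\label{eq_flow}
|W_m-W_{m-1}|\leq C(\epsilon_{m-1}+\epsilon_m),\qquad m\geq1,
\end{equation}
where $C$ depends only on $n$.

At level $m$, put $r=4^m(\xi_{2m},\zeta_{p_0})$ and
$r_j=4^m[\xi_h,\zeta_{p_j}]\in\bb C^{n+1}$. Equation (\ref{eq_zero}) at the
vertices $2m-1$ and $2m$ gives
$$W_m-W_{m-1}=-r-(\xi_{2m},\zeta_{2m})-(\xi_{2m-1},\zeta_{2m-1}).$$
At $h$, at $p_0$ and at $p_j$ with $j\geq1$, it gives respectively
$$\sum_{j=0}^{n+1}r_j=O(\epsilon_m),\qquad r_0+r\mathbf 1=O(\epsilon_m),
\qquad\pi_jr_j=O(\epsilon_m).$$
Hence the square matrix with columns $r_1,\dots,r_{n+1}$ equals
$rI+O(\epsilon_m)$. Its columns lie in the space $\{[\xi_h,k]:k\in K\}$, of
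dimension at most $n$, so it is singular. Therefore $r=O(\epsilon_m)$, which
proves (\ref{eq_flow}).

Let $R$ consist of the pairs of vectors in $(H\oplus H')\otimes K$ such that
the $H$-component $\xi$ of the first and the $H'$-component $\zeta$ of the
second satisfy (\ref{eq_zero}) and $W_m\to0$. The sections of $R$ are
subspaces. By (\ref{eq_flow}), in the presence of (\ref{eq_zero}) the
condition $W_m\to0$ is equivalent to
$$|W_m|\leq2C\sum_{j\geq m}\epsilon_j\quad\text{for all }m .$$
Both sides are continuous in $(\xi,\zeta)$, so $R$ is closed and hence
transverse.

Clearly $(x\otimes k,y\otimes l)\in R$ if $k\perp l$. This is also true if
$x\in E_v\oplus E_v'$ and $y\perp E_v\oplus E_v'$, because (\ref{eq_zero})
then holds and $x$ is finitely supported. By transversality, it is true
whenever $x\in M$ and $y\perp M$ for some $M\in\cl M$. Lemma \ref{l_trans}
now shows that $Q\times Q^\perp\subseteq R$ for every
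$Q\in\cl M\otimes\cl P_K$.

\smallskip\noindent\emph{An invariant subspace.}
Let $k_0,k_1$ be the standard basis of $\bb C^2$, and set $k_{m+2}=k_m$.
Define $\xi\in H\otimes\bb C^2$ and $\zeta\in H'\otimes\bb C^2$ by
$$\xi_{2m}=2^{-m}k_m,\qquad\zeta_{2m+1}=2^{-m}(k_m-4k_{m+1}),\qquad
\zeta_0=-k_0,$$
all other coordinates being zero. Then
$$a_{2m}(\xi_{2m},\zeta_{2m+1})=1,\qquad
a_{2m+1}(\xi_{2m+2},\zeta_{2m+1})=-1,\qquad(\xi_0,\zeta_0)=-1 .$$
So (\ref{eq_zero}) holds along the path. It holds trivially at the other
vertices, and $W_m=1$ for all $m$.

Let $U_1,U_2,\varphi$ be as in Lemma \ref{l_diamond}, and put
$\tilde\xi=(I\otimes U_1)\xi$ and $\tilde\zeta=(I\otimes U_2)\zeta$. Since
$U_2^*U_1=I$, we still have $W_m=1$ for this pair, so
$(\tilde\xi,\tilde\zeta)\notin R$. If $A\in\Alg\cl M$ has corner $T$ and
$b\in\cl B$, then
$$((A\otimes b)\tilde\xi,\tilde\zeta)=\varphi(b)((T\otimes I)\xi,\zeta)
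=\varphi(b)\sum_vt_v[c_v(\xi),d_v'(\zeta)]=0 .$$
Thus the closure of $(\Alg\cl M\otimes\cl B)\tilde\xi$ contains $\tilde\xi$
and is orthogonal to $\tilde\zeta$. It is not in $\cl M\otimes\Lat\cl B$,
although it is invariant under $\Alg(\cl M\otimes\Lat\cl B)$ by
(\ref{eq_atpf}).
\end{proof}

When both factors are ABSLs, the dimension count above is not available. We
use complex conjugation instead.

\begin{theorem}\label{th_absl2}
There are ABSLs $\cl M$ and $\cl L$ on separable Hilbert spaces such that
$\cl M\otimes\cl L$ is not reflexive.
\end{theorem}
\begin{proof}
Now $\Gamma_m$ has one even vertex $h$ and two odd vertices $p_1,p_2$, each
joined to both $h$ and $2m$. Let $(H,N)$ be the system with path weights
$(a_j)$ in which all spaces are $\bb C$ and these four edges have weight
$4^m$, except that $N_{p_2h}=i4^m$. Let $(H',N')$ be obtained by conjugating
all weights, and let $\cl M$ be the ABSL of the direct sum. Let $(K,B)$ be
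the system on the path alone with weights $(b_j)$, and let $\cl L$ be its
ABSL, with atoms $F_j$.

Define a conjugate linear isometric involution on $(H\oplus H')\otimes K$ by
$J(\xi\oplus\xi')=\overline{\xi'}\oplus\overline\xi$, where the bar denotes
conjugation of all coordinates. The subspaces invariant under $J$ form a
subspace lattice containing each $(E_v\oplus E_v')\otimes F_j$. Hence every
element of $\cl M\otimes\cl L$ is invariant under $J$.

Let $\Sigma$ be a set of pairs $(v,j)$, where $v$ is a vertex of $\Gamma$ and
$j\geq0$. Put $L_v=\vee\{F_j:(v,j)\in\Sigma\}$ and
$$Q_-=\vee_v\,E_v\otimes L_v,\qquad
Q_+=\{\xi\in H\otimes K:c_v(\xi)\in L_v\text{ for all }v\}.$$
Then $Q_-\subseteq Q_+$. Let $Q_-'=\vee_v\,E_v'\otimes L_v$, which is the
conjugate of $Q_-$. We claim that
\begin{equation}\label{eq_inv}
Q_+\oplus Q_-'\in\Lat\Alg(\cl M\otimes\cl L).
\end{equation}

Consider the four corners of an operator in $\Alg(\cl M\otimes\cl L)$. Lemma
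\ref{l_inter} applies to each of them, and the operators $t_v$ lie in
$\Alg\cl L$. The two corners defined on $H'\otimes K$ therefore map $Q_-'$
into $Q_-$ and $Q_-'$, respectively. The corner acting on $H\otimes K$ leaves
$Q_+$ invariant, by Lemma \ref{l_inter} (i). For the corner
$T:H\otimes K\to H'\otimes K$, part (ii) shows that, at level $m$, the
operators
$$t_{2m}-t_{p_1},\qquad t_h-t_{p_1},\qquad t_{2m}-t_{p_2},\qquad
t_h+t_{p_2},\qquad t_{2m}-t_{2m+1}$$
have norm $O(4^{-m})$. Hence so does each $t_v$ of that level. If
$\xi\in Q_+$ and $\zeta\perp Q_-'$, then $t_vc_v(\xi)\in L_v$ and
$d_v'(\zeta)\perp L_v$. By part (iii), $(T\xi,\zeta)=0$. So
$TQ_+\subseteq Q_-'$, and (\ref{eq_inv}) is proved.

The subspace in (\ref{eq_inv}) is invariant under $J$ only if $Q_+=Q_-$. It
remains to choose $\Sigma$ so that $Q_+\neq Q_-$. For families indexed by the
pairs $(v,j)$, write
$$C(\xi)=\big((I-N)\otimes(I-B)\big)\xi,\qquad
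D(\zeta)=\big((I+N^*)\otimes(I+B^*)\big)\zeta .$$
By (\ref{eq_strong}) for $\cl L$, a vector $\xi$ lies in $Q_+$ precisely when
$C(\xi)$ is supported in $\Sigma$. A vector $\zeta$ is orthogonal to $Q_-$
precisely when $D(\zeta)$ vanishes on $\Sigma$. Note that
$$a_{2m}b_{2m}=16^m,\qquad a_{2m+1}b_{2m+1}=2\cdot16^m .$$

Let $\Lambda$ consist of the pairs $(2m+1,2m+1)$, $(2m,2m+2)$ and
$(2m+2,2m)$, $m\geq0$, and let $\Sigma$ be its complement. Set
$$\xi=\sum_m(-\tfrac12)^m\,e_{2m}\otimes e_{2m},$$
where $(e_j)$ denotes the coordinate vectors along the path. The entry of
$C(\xi)$ at $(2m+1,2m+1)$ is
$16^m(-\frac12)^m+2\cdot16^m(-\frac12)^{m+1}=0$. Its entries at pairs of even
vertices are those of $\xi$. So $C(\xi)$ vanishes on $\Lambda$, and
$\xi\in Q_+$.

Next, form the family
$$\big((I-N^*)\otimes(I-B^*)\big)
\sum_m(-\tfrac18)^m\,e_{2m+1}\otimes e_{2m+1},$$
and let $\zeta$ be obtained from it by replacing the entries at $(2m,2m+2)$
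and $(2m+2,2m)$ by zero, for all $m$. The map $D$ fixes families supported on
pairs of even vertices, so $D(\zeta)$ is supported in $\Lambda$. For
$m\geq1$, the entry of $\zeta$ at $(2m,2m)$ is
$$16^m(-\tfrac18)^m+2\cdot16^{m-1}(-\tfrac18)^{m-1}=0,$$
and its entry at $(0,0)$ is $1$. The other non-zero entries lie at
$(2m+1,2m+1)$ and at the four adjacent pairs along the path, and they are
$O(4^m8^{-m})$. Thus $\zeta\in H\otimes K$, $\zeta\perp Q_-$ and
$(\xi,\zeta)=1$. Hence $\xi\notin Q_-$.
\end{proof}

\noindent{\bf Remarks (i)} It is shown in \cite{pt} that if an ABSL has the
rank one density property, then its tensor product with a reflexive lattice
is reflexive and its tensor product with an ABSL is an ABSL. By Theorem
\ref{th_absl2}, both statements fail without that property.

\medskip

{\bf (ii)} The proof that $Q_+\neq Q_-$ makes no use of the graphs
$\Gamma_m$. Applied to the two systems on the path alone, it shows that the
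tensor product of two strong Markushevich bases of a Hilbert space need not
be strong.

\section{LTPF for von Neumann algebras and consequences}\label{s_vn}

For a von Neumann algebra $\cl U$, we write $\Proj\cl U$ for its projection
lattice. In this section, Hilbert spaces need not be separable. The first
lemma uses the constructions of sums and products from von Neumann's
coordinatisation theory \cite{vn}.

\begin{lemma}\label{l_coord}
Let $\cl U_0$ and $\cl V$ be von Neumann algebras, and let
$\cl U=M_n\otimes\cl U_0$ with $3\leq n<\infty$. Then
$\Proj\cl U\otimes\Proj\cl V=\Proj(\cl U\otimes\cl V)$.
\end{lemma}
\begin{proof}
Let $\cl F=\Proj\cl U\otimes\Proj\cl V$; clearly
$\cl F\subseteq\Proj(\cl U\otimes\cl V)$. Let $\cl W=\cl U_0\otimes\cl V$ act
on $G$, so that $\cl U\otimes\cl V=M_n(\cl W)$ acts on
$G_1\oplus\dots\oplus G_n$, with $G_i=e_i\otimes G$. The lattice $\cl F$
contains $E\otimes G$ for every subspace $E$ of $\bb C^n$, and it is
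invariant under permutations of the coordinates. For $T\in\cl W$ and
$i\neq j$, set
$$\gamma_{ij}(T)=\{e_i\otimes x+e_j\otimes Tx:x\in G\}.$$
Let $\cl W_0=\{T\in\cl W:\gamma_{12}(T)\in\cl F\}$. This set contains the
scalars, and it is unchanged if $\gamma_{12}$ is replaced by any
$\gamma_{ij}$. The identities
\begin{align*}
\gamma_{13}(-ST)&=\big(\gamma_{12}(T)\vee\gamma_{23}(S)\big)\wedge(G_1\vee G_3),\\
\gamma_{12}(S+T)&=\Big(\big((\gamma_{12}(T)\vee G_3)\wedge
(\gamma_{13}(S)\vee G_2)\big)\vee\gamma_{23}(-I)\Big)\wedge(G_1\vee G_2),
\end{align*}
in which all the algebraic sums are closed, show that $\cl W_0$ is an
algebra.

For $a\in\cl U_0$, the graph of $a$ lies in $\Proj\cl U$, so
$a\otimes I\in\cl W_0$. For $q\in\Proj\cl V$, the graph of $I\otimes q$ is
the join of $\bb C(e_1+e_2)\otimes I\otimes q$ and
$\bb Ce_1\otimes I\otimes q^\perp$, so $I\otimes q\in\cl W_0$. Hence
$\cl W_0$ contains a weakly dense *-subalgebra of $\cl W$. The projection
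onto $\gamma_{12}(T)$ equals $Y(I+T^*T)^{-1}Y^*$, where
$Yx=e_1\otimes x+e_2\otimes Tx$. It therefore depends continuously on $T$,
from the strong* topology on bounded sets to the strong topology. By
Kaplansky's density theorem, $\cl W_0=\cl W$.

For $T_2,\dots,T_n\in\cl W$, it follows that
$$\gamma(T_2,\dots,T_n):=\{(x,T_2x,\dots,T_nx):x\in G\}
=\bigwedge_{j\geq2}\Big(\gamma_{1j}(T_j)\vee\bigvee_{i\neq1,j}G_i\Big)$$
lies in $\cl F$. Joining with $G_1$ and then intersecting with $G_1^\perp$,
we see that $\cl F$ contains the closed range of every column over $\cl W$
whose first entry is zero. After a permutation, it contains $e_1\otimes gG$
for every $g\in\Proj\cl W$.

A projection in $M_n(\cl W)$ is the join of the closed ranges of its columns.
So it suffices to consider a column $T=(T_1,\dots,T_n)$. Let $f_0$ be the
kernel projection of $T_1$, and let $f_k$, $k\geq1$, be the spectral
projection of $|T_1|$ for $[1/k,\infty)$. The closed range of $T$ is the join
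of the closed ranges of the columns $Tf_k$, $k\geq0$. The first entry of
$Tf_0$ is zero. For $k\geq1$, the operator $T_1f_k$ has closed range, with
range projection $g\in\cl W$, and there is $S\in f_k\cl W$ with $ST_1f_k=f_k$
and $T_1S=g$. The range of $Tf_k$ is then
$$\gamma(T_2S,\dots,T_nS)\wedge\big((e_1\otimes gG)\vee G_1^\perp\big),$$
which lies in $\cl F$.
\end{proof}

The next lemma is covered by \cite{st}; we include a short proof.

\begin{lemma}\label{l_small}
Let $\cl U=M_r\otimes\cl Z_1$ and $\cl V=M_s\otimes\cl Z_2$, where
$r,s\in\{1,2\}$ and $\cl Z_1,\cl Z_2$ are abelian von Neumann algebras. Then
$\Proj\cl U\otimes\Proj\cl V=\Proj(\cl U\otimes\cl V)$.
\end{lemma}
\begin{proof}
We first check that
$\cl P_{\bb C^r}\otimes\cl P_{\bb C^s}=\cl P_{\bb C^r\otimes\bb C^s}$. Only
the case $r=s=2$ needs proof. A vector that is not an elementary tensor has
the form $x_1\otimes y_1+x_2\otimes y_2$, for bases $(x_i)$ and $(y_i)$. It
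spans the intersection of $\spn\{x_1\otimes y_1,x_2\otimes y_2\}$ with
$$\spn\{(x_1+x_2)\otimes(y_1+y_2),\ (x_1-x_2)\otimes(y_1-y_2)\}.$$

Hence $\Proj\cl U\otimes\Proj\cl V$ contains all projections of the algebras
$(M_r\otimes\cl D_1)\otimes(M_s\otimes\cl D_2)$, where
$\cl D_i\subseteq\cl Z_i$ are finite dimensional unital *-subalgebras. By
Kaplansky's theorem, each $P\in\Proj(\cl U\otimes\cl V)$ is the strong limit
of a net of positive contractions $a_\alpha$ from these algebras. Let
$P_\alpha$ be the spectral projection of $a_\alpha$ for $(1/2,1]$. For every
vector $x$,
$$\|(a_\alpha-P_\alpha)x\|\leq2\|a_\alpha(I-a_\alpha)x\|\to0 .$$
So $P_\alpha\to P$ strongly.
\end{proof}

\begin{theorem}\label{th_vn}
For all von Neumann algebras $\cl U$ and $\cl V$,
$$\Proj\cl U\otimes\Proj\cl V=\Proj(\cl U\otimes\cl V).$$
Consequently, the LTPF holds for every pair of von Neumann algebras.
\end{theorem}
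\begin{proof}
In an algebra of type II$_1$, or in a properly infinite algebra, the identity
is a sum of four equivalent projections. By the type decomposition
\cite[Chapter V]{tak}, there are therefore central projections $z_\alpha$ of
$\cl U$, with sum $I$, such that each $z_\alpha\cl U$ is either abelian, or
the tensor product of $M_2$ with an abelian algebra, or of the form
$M_n\otimes\cl U_0$ with $3\leq n<\infty$. Choose central projections
$w_\beta$ of $\cl V$ in the same way.

Let $P\in\Proj(\cl U\otimes\cl V)$. By Lemma \ref{l_coord}, applied in either
variable, or by Lemma \ref{l_small}, each $P(z_\alpha\otimes w_\beta)$ lies
in $\Proj(z_\alpha\cl U)\otimes\Proj(w_\beta\cl V)$, and hence in
$\Proj\cl U\otimes\Proj\cl V$. So does their join $P$. The reverse inclusion
is clear.

Finally, $\Lat\cl U=\Proj\cl U'$, and Tomita's theorem states that
$(\cl U\otimes\cl V)'=\cl U'\otimes\cl V'$. The LTPF follows by applying the
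first statement to $\cl U'$ and $\cl V'$.
\end{proof}

One pair of classes remains, and for it the formula holds without rank one
density.

\begin{proposition}\label{p_mixed}
Let $\cl L$ be a CSL and $\cl M$ an ABSL, acting on separable Hilbert spaces
$H$ and $K$. Then the LTPF holds for $\Alg\cl L$ and $\Alg\cl M$.
\end{proposition}
\begin{proof}
Let $Q\in\Lat(\Alg\cl L\otimes\Alg\cl M)$. The algebra $\Alg\cl L$ contains a
masa, which we realise as the multiplication algebra of $H=L^2(X,\mu)$. Then
$Q$ is decomposable, and is given by a measurable map $q:X\to\cl P_K$. Using
a countable weak* dense subset of $\Alg\cl M$, we see that
$q(x)\in\Lat\Alg\cl M=\cl M$ for almost every $x$.

The atoms $E_j$ of $\cl M$ give rise to a biorthogonal system in $K$, so
there are countably many of them. With $\alpha_j=\{x:E_j\leq q(x)\}$, we
therefore have $Q=\vee_j\,\chi_{\alpha_j}\otimes E_j$. The subspace
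$L_j=\{h\in H:h\otimes E_j\subseteq Q\}$ is invariant under $\Alg\cl L$, so
it lies in $\cl L$. Since $\chi_{\alpha_j}\leq L_j$, we conclude that
$Q=\vee_j\,L_j\otimes E_j\in\cl L\otimes\cl M$.
\end{proof}

\begin{corollary}\label{c_six}
For algebras acting on separable Hilbert spaces, the LTPF always holds
\begin{itemize}
\item[(i)] for two von Neumann algebras;
\item[(ii)] for two CSL algebras;
\item[(iii)] for a CSL algebra and an ABSL algebra.
\end{itemize}
It fails, and the tensor product of the two lattices is not reflexive, for
some pair consisting of
\begin{itemize}
\item[(iv)] a von Neumann algebra and a CSL algebra;
\item[(v)] a von Neumann algebra and an ABSL algebra;
\item[(vi)] two ABSL algebras.
\end{itemize}
\end{corollary}
\begin{proof}
Part (ii) is the known result recalled in Section \ref{s_intro}. Parts (i)
and (iii) are Theorem \ref{th_vn} and Proposition \ref{p_mixed}. Parts (iv)
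and (vi) are Theorems \ref{th_csl} and \ref{th_absl2}. Part (v) is Theorem
\ref{th_absl1}, applied to the scalars on $\bb C^2$.
\end{proof}

\noindent{\bf Remark} The proofs of Theorems \ref{th_fd}, \ref{th_csl} and
\ref{th_absl1} depend on the second factor being finite dimensional. They
have no bearing on property (p) of \cite{st}, which concerns tensor products
with $\cl P_{\ell^2}$. The criterion of Theorem \ref{th_fd} does not extend
to infinite dimensions, since the lattices in Theorem \ref{th_absl2} are
distributive. We do not give a characterisation in that setting.

\end{document}
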